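\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp thresholds with variable backgrounds]{Sharp critical thresholds in repulsive pressureless Euler--Poisson equations with variable backgrounds}
\author{Claude}
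\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical threshold of the one-dimensional repulsive pressureless Euler--Poisson (EP) equations with a variable background $c$. Choi, Kim, Koo and Tadmor found sub- and super-critical regions separated by a gap, the former under a \emph{closing condition} which excludes weak damping. First, we give a necessary and sufficient condition for global regularity, for every background and every damping. It is expressed by a sequence of threshold lines, of which only two matter under the closing condition. Next, we prove that the closing condition is necessary for stable criteria involving only the density and the velocity slope. We then obtain explicit thresholds for time-independent backgrounds in the regime where it fails. Without damping, Sobolev data of any size are global if and only if $(u_0')^2<2\rho_0-c$ and the initial velocity and electric field vanish wherever $c'\ne0$. The proof rests on an adiabatic invariant for a wave equation in a shrinking ball. For weak damping we find the asymptotically sharp threshold.
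\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{The system and basic notions}
This paper concerns the exact dividing line between global regularity and finite-time breakdown for the repulsive pressureless Euler--Poisson (EP) system on $\R$,
\begin{equation}\label{EP}
\begin{cases}
\pa_t\rho+\pa_x(\rho u)=0,\\
\pa_tu+u\pa_xu=-\nu u+E,\\
\pa_xE=\rho-c,
\end{cases}
\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the electric field $E=-\pa_x\phi$, and $\nu\ge0$ is the damping coefficient. As in \cite{CKKT}, the background $c=c(t,x)$ always satisfies
\begin{equation}\label{bg}
0<c_-\le c\le c_+,\qquad \pa_tc\in L^\infty(\R_+;H^2\cap\dot H^{-1}\cap L^1),\qquad \pa_xc\in L^\infty(\R_+;H^2).
\end{equation}
We write $c_0=c(0,\cdot)$. A background which does not depend on $t$ is called a \emph{doping profile}.

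Initial data are \emph{admissible} if $\rho_0>0$ and $(\rho_0-c_0,u_0)\in (H^2\cap\dot H^{-1})\times H^3$. The field $E$ is the $L^2$ primitive of $\rho-c$, so that $E_0,u_0\in H^3(\R)$. Note that $\inf\rho_0>0$. By \cite[Theorem 1.1]{CKKT}, admissible data launch a unique local solution in this class, which continues as long as $\rho$ and $\pa_xu$ stay bounded. If moreover $\rho_0-c_0\in L^1$ and $u_0\in BV$, the solution is neutral, $\int(\rho-c)\dd x=0$, see \cite[Theorem 1.3]{CKKT}. Our results hold with or without this extra assumption.

Along a particle path, the variables $s=1/\rho$ and $w=\pa_xu/\rho$ of \cite{ELT} obey
\begin{equation}\label{ws}
w'=-\nu w+1-c(t)s,\qquad s'=w,
\end{equation}
where $c(t)$ is the background seen by the particle. We write $(w_0,s_0)=(u_0'/\rho_0,1/\rho_0)$.

\subsection{History and review}
For constant backgrounds, sharp thresholds are due to Engelberg, Liu and Tadmor \cite{ELT} and to Bhatnagar and Liu \cite{BL}. When $\nu=0$, the solution is global if and only if
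\begin{equation}\label{ELT}
u_0'(x)^2<2\rho_0(x)-c
\end{equation}
for all $x$. Variable backgrounds with attractive forcing were treated in \cite{BL2}.

The repulsive case with variable background was studied by Choi, Kim, Koo and Tadmor \cite{CKKT}. To state their result, set
\[
T_\pm=\frac{2\pi}{\sqrt{4c_\pm-\nu^2}},\qquad \gamma_\pm=\frac{\nu T_\pm}2,\qquad s_+=\frac{1+e^{\gamma_+}}{c_+},
\]
with $T_\pm=\infty$ if $\nu\ge2\sqrt{c_\pm}$. The \emph{closing condition} requires one of the following:
\begin{equation}\label{closing}
\left\{\begin{aligned}
&\nu\ge2\sqrt{c_+};\\
&2\sqrt{c_-}\le\nu<2\sqrt{c_+}\quad\text{and}\quad c_-s_+>1;\\
&\nu<2\sqrt{c_-}\quad\text{and}\quad c_-s_+\ge1+e^{-\gamma_-}.
\end{aligned}\right.
\end{equation}
Let $w=-\sqrt{2P_+(s)}$ be the orbit of \eqref{ws} with $c\equiv c_+$ which ends at $(w,s)=(0,0)$. Let $w=\sqrt{2N_-(s)}$ be the orbit with $c\equiv c_-$ which ends at $(0,s_+)$. Put
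\[
\Sigma^\flat=\begin{cases}
\{s>0,\ -\sqrt{2P_+(s)}<w\},&\nu\ge2\sqrt{c_+},\\
\{0<s<s_+,\ -\sqrt{2P_+(s)}<w<\sqrt{2N_-(s)}\},&\nu<2\sqrt{c_+}.
\end{cases}
\]
Under \eqref{closing}, the set $\Sigma^\flat$ is invariant for \eqref{ws} for every continuous $c(t)\in[c_-,c_+]$, and data with values in $\Sigma^\flat$ are global \cite[Propositions 4.6, 4.7 and Theorem 1.9]{CKKT}. Exchanging $c_+$ and $c_-$ and taking the complement gives a super-critical region $\Sigma^\sharp$ \cite[Theorem 1.7]{CKKT}.

When $c_-<c_+$, the two regions are separated by a gap, and \eqref{closing} fails for all small $\nu$. The necessity of \eqref{closing} was suggested in \cite{CKKT} on numerical grounds. The extension to alignment forces by Luan, Tan and Wu \cite{LTW} gives the same regions for \eqref{EP}. Large-time behavior is studied in \cite{CKKT2}.

For doping profiles, Rozanova \cite{R} reduced breakdown to the vanishing of a solution of a linear equation along each path, which she studied numerically. She also outlined small-data global existence for $\nu>0$. For $\nu=0$, neighboring particles must oscillate with equal periods if they are not to collide. This idea goes back to Dawson \cite{D}, and it was used by Carrillo and Shu \cite{CS} for radial flows and in \cite{R} for \eqref{EP}. The breakdown statement of \cite{R} is discussed in Remark \ref{rem:R}.

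\subsection{Main results}
We have three aims:\newline
(i) to close the gap and remove the closing condition, for all backgrounds and all $\nu\ge0$;\newline
(ii) to show that neither can be done by a stable criterion on $(w_0,s_0)$ alone; and\newline
(iii) to find the threshold in closed form for doping profiles with zero or weak damping.

\subsubsection{\textbf{The sharp threshold for general backgrounds}}
The particle paths solve a closed equation. Define
\[
\calC(t,y)=\int_0^yc_0+\int_{-\infty}^y\big(c(t,\cdot)-c_0\big),
\]
and let $X=X(t,x)$ be the global solution of
\begin{equation}\label{path}
X''+\nu X'=E_0(x)+\calC(0,x)-\calC(t,X),\qquad X(0)=x,\quad X'(0)=u_0(x).
\end{equation}
Let $y_1,y_2$ solve $y''+\nu y'+c(t,X)y=0$ with $(y,y')(0)=(1,0)$ and $(0,1)$, respectively, and set
\[
W(t)=-\int_0^te^{\nu\tau}y_1\dd\tau,\qquad S(t)=\int_0^te^{\nu\tau}y_2\dd\tau.
\]
Let $0=t_0<t_1<\cdots$ be the zeros of $y_2$. If there is a last one, $t_n$, we put $t_{n+1}=\infty$ and use only indices $k\le n$. On $(t_k,t_{k+1})$ the function $S$ is strictly monotone, so $(W,S)$ traces a graph $w=f_k(s;x)$ over an open interval $D_k(x)$. These \emph{threshold lines} depend on the data only through the two numbers $u_0(x)$ and $E_0(x)$.

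\begin{theorem}[{\bf Sharp critical threshold}]\label{thm:gen}
Let $\nu\ge0$ and let $c$ satisfy \eqref{bg}. The solution with admissible data $(\rho_0,u_0)$ is global if and only if, for every $x\in\R$ and every $k$,
\begin{equation}\label{lines}
s_0(x)\in D_k(x)\qquad\text{and}\qquad(-1)^k\big(w_0(x)-f_k(s_0(x);x)\big)>0.
\end{equation}
If \eqref{closing} holds, the conditions with $k\le1$ imply all the others. The solution is then global if and only if
\[
\rho_0(x)f_0\Big(\frac1{\rho_0(x)};x\Big)<u_0'(x)<\rho_0(x)f_1\Big(\frac1{\rho_0(x)};x\Big)\qquad\forall x\in\R,
\]
where the bounds are required to be defined, and the upper one is absent when $t_1=\infty$.
\end{theorem}

For a constant background, $f_0=-\sqrt{2P_+}$ and $f_1=\sqrt{2N_-}$, which is the threshold of \cite{BL}.

\subsubsection{\textbf{Necessity of the closing condition}}
The dependence on $u_0$ and $E_0$ cannot be avoided. Call admissible data \emph{stably global} if, for some $\delta>0$, all admissible data with
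$\|\tilde\rho_0-\rho_0\|_{L^\infty}+\|\tilde u_0'-u_0'\|_{L^\infty}<\delta$ give global solutions.

\begin{theorem}[{\bf Optimality of the closing condition}]\label{thm:clo}
Let $\nu\ge0$ and $c_-<c_+$. Let $c$ be any doping profile with $c(x)\to c_\pm$ as $x\to\pm\infty$. Admissible data are stably global if and only if \eqref{closing} holds and the closure of $\{(w_0(x),s_0(x)):x\in\R\}$ is contained in $\Sigma^\flat$.
\end{theorem}

In particular, the steady state $(c,0)$ is stably global exactly when \eqref{closing} holds. No time dependence of the background is needed to produce the resonance.

\subsubsection{\textbf{The undamped case}}
Here \cite{CKKT} provides no sub-critical data unless $c$ is constant. The conditions \eqref{lines} turn out to collapse to a pointwise algebraic criterion.

\begin{theorem}[{\bf Explicit threshold without damping}]\label{thm:und}
Let $\nu=0$ and let $c$ be a doping profile. The solution with admissible data $(\rho_0,u_0)$ is global if and only if
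\begin{equation}\label{und}
u_0'(x)^2<2\rho_0(x)-c(x)\quad\text{and}\quad c'(x)u_0(x)=c'(x)E_0(x)=0\qquad\forall x\in\R.
\end{equation}
\end{theorem}

No smallness, monotonicity or analyticity is assumed. If $c$ is constant on no interval, the steady state is the only global solution. Although \eqref{und} is pointwise, its necessity is a global fact, which fails without decay at infinity.

\begin{proposition}[{\bf Global oscillations without decay}]\label{prop:per}
Let $\nu=0$, let $c=1+\epsilon\cos x$, and let $j$ be a positive zero of the Bessel function $J_1$. For all small $\epsilon$, system \eqref{EP} has a global smooth solution $(\rho,u,E)$, periodic in $x$ and in $t$, with $\pa_tE+\rho u=0$, $\rho=1+O(\epsilon)$, $u_0=0$ and $E_0=-j+O(\epsilon)$.
\end{proposition}

\begin{remark}\label{rem:R}
It is asserted in \cite[Theorem 3.1]{R} that, for $\nu=0$ and nonconstant $c$, every nontrivial solution with $C^2$ data breaks down. The argument uses a criterion for isochronous centers, which compares orbits in one potential well. However, distinct particles move in distinct wells, and their amplitudes may vary so as to keep the period fixed. The assertion does not hold as stated. Theorem \ref{thm:und} gives counterexamples whenever $c$ is constant on some interval, and Proposition \ref{prop:per} gives one with $c$ analytic. Ruling out such a compensation for admissible data is the main step in the proof of Theorem \ref{thm:und}.
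\end{remark}

\subsubsection{\textbf{The weakly damped case}}
For a doping profile, define
\[
\zeta_0=\frac c{\rho_0}-1-i\sqrt c\,\frac{u_0'}{\rho_0},\qquad
\zeta_1=\frac{c'}{2c}\Big(u_0-i\frac{E_0}{\sqrt c}\Big),\qquad
\Theta_\nu(x)=\sup_{t\ge0}e^{-\nu t/2}|\zeta_0(x)+t\zeta_1(x)|.
\]
Since $|\zeta_0|<1$ is equivalent to \eqref{ELT}, condition \eqref{und} says exactly that $\Theta_0<1$ everywhere. The same quantity governs weak damping.

\begin{theorem}[{\bf Asymptotically sharp threshold}]\label{thm:weak}
Let $c$ be a doping profile and let $K,\delta>0$. There is $\nu_0>0$ such that the following holds for $0<\nu<\nu_0$ and all admissible data with $\|u_0\|_{L^\infty}+\|E_0\|_{L^\infty}\le K\nu$.\newline
$\bullet$ If $\Theta_\nu(x)\le1-\delta$ for all $x$, the solution is global.\newline
$\bullet$ If $\Theta_\nu(x)\ge1+\delta$ for some $x$, the solution breaks down in finite time.
\end{theorem}

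The ratio $c_+/c_-$ is arbitrary, and $\rho_0-c$ and $u_0'$ need not be small. When they are small, the threshold becomes, to leading order,
\[
\frac{|c'|}{c}\sqrt{u_0^2+\frac{E_0^2}{c}}<e\,\nu,\qquad e=2.718\ldots
\]
For fixed $\nu>0$ we do not claim a closed formula. The exact threshold is then the one given through differential equations in Theorem \ref{thm:gen}.

\subsection{Outline of the paper}
Theorems \ref{thm:gen} and \ref{thm:clo} are proved in Sections \ref{sec:gen} and \ref{sec:clo}. Section \ref{sec:und} treats the undamped case, and Section \ref{sec:weak} the weakly damped case. Two calculus lemmas are proved in Appendix \ref{app}.

\section{Threshold lines for general backgrounds}\label{sec:gen}

Let $(w,s)(t,x)$ be the global solution of \eqref{ws} with $c(t)=c(t,X(t,x))$ and data $(w_0,s_0)(x)$. Differentiating \eqref{path} in $x$ shows that $\pa_xX=\rho_0s$.

\begin{lemma}\label{lem:red}
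The solution of \eqref{EP} is global if and only if $s(t,x)>0$ for all $t\ge0$ and $x\in\R$.
\end{lemma}

\begin{proof}
While the solution exists, $M=E+\calC$ satisfies $\pa_xM=\rho$. Also $\pa_tM=-\rho u$, since $M(t)-M(0)$ and $-\int_0^t\rho u$ lie in $L^2$ and have the same $x$-derivative. Hence $M$ is constant along particle paths, which therefore solve \eqref{path}. Thus $\rho(t,X)s=1$, and a global solution has $s>0$.

Conversely, assume $s>0$ and fix $T$. By \eqref{bg}, $X-x$ is bounded on $[0,T]\times\R$. Since $c-c_0\in C([0,T];H^2)$ and $c_0'\in H^2$, we get $c(t,X)-c_0(x)\to0$ as $|x|\to\infty$, uniformly for $t\le T$. Moreover $(w_0,s_0-1/c_0)\to0$. Consequently $s-1/c_0(x)\to0$ uniformly for $t\le T$, and by compactness $s$ has a positive lower bound on $[0,T]\times\R$. As $w$ is bounded there, $\rho=1/s$ and $\pa_xu=w/s$ cannot blow up by time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
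Fix $x$. Since $y_1y_2'-y_2y_1'=e^{-\nu t}$, variation of constants gives
\begin{equation}\label{voc}
s=(s_0-S)y_1+(w_0-W)y_2,\qquad w=(s_0-S)y_1'+(w_0-W)y_2'.
\end{equation}
We claim that \eqref{lines} is equivalent to $s>0$ on the closure of $(t_k,t_{k+1})$ in $\R$.

On this interval $(-1)^ky_2>0$. At a zero $t_l$ of $y_2$ we have $(-1)^ly_1(t_l)>0$, so $s(t_l)$ has the sign of $(-1)^l(s_0-S(t_l))$. If $t_{k+1}<\infty$, it follows that $s$ is positive at both endpoints exactly when $s_0\in D_k$.

If $t_{k+1}=\infty$, the positive function $h=e^{\nu t}|y_2|$ satisfies $(e^{-\nu t}h')'=-ce^{-\nu t}h<0$. Were $h'$ negative at some time, it would stay below that value and $h$ would vanish. So $h$ is nondecreasing and $(-1)^kS\to\infty$. Again $s(t_k)>0$ exactly when $s_0\in D_k$.

Now let $s_0\in D_k$. By \eqref{voc},
\[
\Big(\frac s{|y_2|}\Big)'=(-1)^k(S-s_0)\frac{e^{-\nu t}}{y_2^2}.
\]
Thus $s/|y_2|$ is minimal when $S=s_0$, where it equals $(-1)^k(w_0-f_k(s_0))$. This proves the claim and, by Lemma \ref{lem:red}, the first assertion.

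Next assume \eqref{closing}. We may suppose that $y_2$ has a finite zero $t_2$. Keep the coefficient $c(t,X(t,x))$ fixed, take $t\ge t_2$, and regard $s(t)$ as a function of $(w_0,s_0)\in\R^2$. By \eqref{voc} this function is affine and nonconstant. The trajectory issued from $(W(\tau),S(\tau))$ is at the origin at time $\tau$, and the origin belongs to the invariant set $\overline{\Sigma^\flat}\subset\{s\ge0\}$. Hence our affine function is nonnegative on $\{(W,S)(\tau):0\le\tau\le t_2\}$, and it is positive in the interior of the convex hull of this arc. That interior contains the open set $\{s\in D_0\cap D_1,\ f_0(s)<w<f_1(s)\}$. The second assertion follows.
\end{proof}

\section{Resonance and the necessity of the closing condition}\label{sec:clo}

A particle oscillating with large amplitude sees the profile as a step from $c_-$ to $c_+$. We show that this produces the worst possible coefficients in \eqref{ws}.

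\begin{proof}[Proof of Theorem \ref{thm:clo}]
Let $\mathcal K\subset\{s>0\}$ be the closure of the range of $(w_0,s_0)$. It is compact and $\Sigma^\flat$ is open, so sufficiency follows from the invariance of $\Sigma^\flat$.

Suppose the data are stably global. A function in $C_c^\infty(\R)$ with uniformly small derivative can take any value, and any sufficiently small slope, at a given point. Adding such functions to $u_0$ and $E_0$, we find an open neighborhood $\mathcal U\subset\{s>0\}$ of $\mathcal K$ with the following property. For each point of $\mathcal U$ there is an $x$ at which global data attain that point with arbitrarily prescribed values of $u_0(x)$ and $E_0(x)$.

Let $m\in\R$, and let $Z$ solve
\[
Z''+\nu Z'+c_{\sgn Z}Z=m,\qquad Z(0)=0,
\]
with finitely many zeros in an interval $[0,T]$. Prescribe $u_0(x)=\Lambda Z'(0)$ and $E_0(x)=\Lambda m$, and let $\Lambda\to\infty$. The uniformly Lipschitz functions $y\mapsto\Lambda^{-1}\int_x^{x+\Lambda y}c$ converge locally uniformly to $c_{\sgn y}y$. Hence $(X-x)/\Lambda\to Z$, and $c(X)\to c_{\sgn Z}$ boundedly and almost everywhere on $[0,T]$. By Lemma \ref{lem:red},
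\begin{equation}\label{star}
\text{solutions of \eqref{ws} with $c(t)=c_{\sgn Z(t)}$ issued from $\mathcal U$ satisfy $s\ge0$ on $[0,T]$.}
\end{equation}

Two switching patterns are available.
\begin{itemize}
\item[(a)] If $\nu<2\sqrt{c_-}$, take $m=0$ and $Z'(0)=1$. Then $c(t)$ alternates between $c_+$ for a time $T_+$ and $c_-$ for a time $T_-$.
\item[(b)] For $0\le t_*<T_-$, one can have $c=c_-$ on $(0,t_*)$ and $c=c_+$ on $(t_*,t_*+T_+)$.
\end{itemize}
To obtain (b), take $m=1$ and solve $Z''+\nu Z'+c_-Z=1$ with $Z(0)=Z(t_*)=0$, choosing $Z'(0)=0$ if $t_*=0$. The homogeneous equation has a positive solution on $[0,t_*]$, so the maximum principle gives $Z<0$ on $(0,t_*)$ and $Z'(t_*)\ge0$. Duhamel's formula then gives $Z>0$ on $(t_*,t_*+T_+)$.

A phase of finite length $T_\pm$ with $c=c_\pm$ multiplies $s-1/c_\pm$ by $-e^{-\gamma_\pm}$, whatever the value of $w$. In particular, a full $c_+$ phase acts by
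\begin{equation}\label{half}
s\longmapsto e^{-\gamma_+}(s_+-s).
\end{equation}
We now exclude three cases by contradicting \eqref{star}.

$\bullet$ \emph{Condition \eqref{closing} fails and $\nu<2\sqrt{c_-}$.} Use (a), and let $\sigma_n$ be the value of $s$ after the $n$-th $c_+$ phase. Then
\[
\sigma_{n+1}=e^{-\gamma_+-\gamma_-}\sigma_n+e^{-\gamma_+}\Big(s_+-\frac{1+e^{-\gamma_-}}{c_-}\Big).
\]
The last term is a negative constant, so $\sigma_n<0$ for large $n$.

$\bullet$ \emph{Condition \eqref{closing} fails and $\nu\ge2\sqrt{c_-}$.} Then $T_+<\infty$ and $s_+\le1/c_-$. Letting $x\to-\infty$ shows that $(0,1/c_-)\in\mathcal K$, so $\mathcal U$ contains a point with $s_0>s_+$. Use (b) with $t_*=0$, and \eqref{half}.

$\bullet$ \emph{Condition \eqref{closing} holds and $\mathcal K\not\subset\Sigma^\flat$.} Then $\mathcal U$ contains a point $(w_0,s_0)\notin\overline{\Sigma^\flat}$. If $w_0\le0$, use (b) with $t_*=0$. For $s_0>s_+$ we conclude by \eqref{half}. Otherwise $w_0<-\sqrt{2P_+(s_0)}$. The trajectory cannot meet the orbit $w=-\sqrt{2P_+}$, so it reaches $s=0$ with $w<0$. This happens before time $T_+$, because $w$ has not vanished.

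If $w_0>0$, then $T_+<\infty$. Run \eqref{ws} with $c=c_-$. The trajectory cannot meet the orbit $w=\sqrt{2N_-}$, so it reaches $\{s>s_+,\ w>0\}$, where $w'\le1-c_-s_+<0$. Thus $w$ first vanishes at a time $t_*<T_-$ with $s(t_*)>s_+$. Now use (b) and \eqref{half}.
\end{proof}

\section{Undamped flows and rigidity of the background}\label{sec:und}

In this section $\nu=0$ and $c=c(x)$. By \eqref{bg}, $c\in C^2$, with $c',c''$ bounded and $c''\in L^2$. Equation \eqref{path} reads
\begin{equation}\label{osc}
X''=E_0(x)-\int_x^Xc.
\end{equation}
Put $z=E_0+iu_0\in H^3$ and $\Omega=\{z\ne0\}$. Particles outside $\Omega$ are at rest. Theorem \ref{thm:und} follows from the next statement.

\begin{proposition}[{\bf Rigidity}]\label{prop:rig}
If the solution is global, then $c$ is constant on each component of $\Omega$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:und}]
If $c$ is constant along the path of $x$, then $cs=1+\re(\zeta_0e^{i\sqrt ct})$. For such a particle,
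\begin{equation}\label{const}
s(t,x)>0\ \text{ for all }t\ge0\quad\Longleftrightarrow\quad\eqref{ELT}\text{ holds at }x.
\end{equation}
Suppose the solution is global. Then $X(t,\cdot)$ is increasing and fixes $\R\setminus\Omega$, so each component of $\Omega$ is invariant. Proposition \ref{prop:rig} and \eqref{const} give \eqref{und}.

Conversely, assume \eqref{und}. On a component $I$ of $\Omega$ we have $c\equiv\omega^2$ for some $\omega>0$. The function
\begin{equation}\label{X0}
X^0=x+\omega^{-2}E_0(x)(1-\cos\omega t)+\omega^{-1}u_0(x)\sin\omega t
\end{equation}
satisfies $\pa_xX^0=\rho_0c^{-1}(1+\re(\zeta_0e^{i\omega t}))>0$ on $I$ and fixes the finite endpoints of $I$. So it stays in $I$ and solves \eqref{osc}. Hence \eqref{const} applies to every particle, and Lemma \ref{lem:red} concludes the proof.
\end{proof}

To prove Proposition \ref{prop:rig}, fix a global solution and a component $I=(x_-,x_+)$ of $\Omega$, possibly unbounded. Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $c$, the data and $I$, but not on the particle.

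\subsection{Equal periods}
For $x\in I$, integration of \eqref{osc} gives $(X')^2=Q(X)$, where
\[
Q(y)=u_0(x)^2+2E_0(x)(y-x)-2\int_x^y(y-y')c(y')\dd y'.
\]
The particle oscillates between the two simple zeros $a(x)<b(x)$ of this concave function. They are $C^1$ in $x$, and $[a,b]\subset I$. Write $a=\xi-A$ and $b=\xi+A$. Replacing $c$ by $c_\pm$ in $Q$ shows that $A\approx|z(x)|$. In particular $A\to0$ at both ends of $I$.

Since $Q''=-2c$, the integral formula for second divided differences gives
\[
Q(\xi+A\cos\theta)=\bar c\,A^2\sin^2\theta,
\]
where $\bar c$ is the mean of $c\big(\xi+A(\lambda_1\cos\theta+\lambda_2-\lambda_3)\big)$ over the simplex $\lambda_i\ge0$, $\sum\lambda_i=1$. The travel time from $b$ to $\xi+A\cos\theta$ and the half-period are therefore
\begin{equation}\label{time}
\vartheta=\int_0^\theta\bar c^{-1/2}\dd\theta',\qquad T=\int_0^\pi\bar c^{-1/2}\dd\theta'.
\end{equation}
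In particular $T$ is $C^1$ in $x$. Differentiating $X(t+2nT(x),x)=X(t,x)$ yields
\[
0<(\pa_xX)(t+2nT,x)=\pa_xX(t,x)-2nT'(x)\pa_tX(t,x),\qquad n\in\mathbb N.
\]
As $\pa_tX$ takes both signs, $T$ is constant on $I$; this is the argument of \cite{D,CS,R}. Write $T=\pi/\omega$. After the rescaling $(t,u,E,\rho,c)\mapsto(\omega t,u/\omega,E/\omega^2,\rho/\omega^2,c/\omega^2)$ we may assume that
\[
T=\pi,\qquad\text{and we set}\qquad g=c-1.
\]
We must show that $g=0$ on $I$.

Since $b=\max_tX$, we have $b'(x)=\pa_xX(t_b,x)>0$ at a time $t_b\ge0$ when the maximum is attained. Likewise $a'>0$. Thus $a$, $b$ and $\xi$ are increasing $C^1$ diffeomorphisms of $I$ onto itself. From now on we label orbits by their midpoint $\xi$, so that
\[
A=A(\xi)\in C^1(I),\qquad |A'|<1.
\]

The velocity $V=\pa_tX$ solves $V''+V=-g(X)V$. Measure time from a passage through $b$, multiply by $\sin t$, and integrate over $[0,\pi]$. Since $V(0)=V(\pi)=0$, we obtain
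\begin{equation}\label{S1}
\int_0^\pi g(\xi+A\cos\theta)\sin\theta\,\sin\vartheta(\xi,\theta)\dd\theta=0.
\end{equation}
Hence $g$ has a zero in every interval $(a,b)$, and
\begin{equation}\label{eta}
|g|\le2\eta\ \text{ on }[a,b],\qquad\text{where}\quad\eta(\xi):=A\max_{[a,b]}|c'|.
\end{equation}
The function $\eta$ is continuous and bounded, and it tends to zero at $x_+$.

Let $G'=g$. After an integration by parts, \eqref{S1} reads $\int_0^\pi G(\xi+A\cos\theta)\,\pa_\theta\sin\vartheta\dd\theta=0$. Differentiate in $\xi$ and integrate by parts again, using $\vartheta_\xi=0$ at $\theta=0,\pi$. This gives
\begin{equation}\label{S2}
\int_0^\pi g(\xi+A\cos\theta)\cos\vartheta\,\big[(1+A'\cos\theta)\vartheta_\theta+A\vartheta_\xi\sin\theta\big]\dd\theta=0.
\end{equation}

\subsection{A wave equation with a moving boundary}
For $r>0$ and $j=0,1$, define
\[
\psi(\xi,r)=r^{3/2}\int_0^\pi g(\xi+r\cos\theta)\sin^2\theta\dd\theta,\qquad
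g_j(\xi,r)=\int_0^\pi g(\xi+r\cos\theta)\cos^j\theta\dd\theta.
\]
Differentiating $r^{1/2}\psi=\int_{\xi-r}^{\xi+r}g(y)\sqrt{r^2-(y-\xi)^2}\dd y$, we find
\begin{equation}\label{psig}
\psi_\xi=r^{1/2}g_1,\qquad\psi_r+\frac\psi{2r}=r^{1/2}g_0.
\end{equation}
Since $\pa_\xi g_1=\pa_rg_0$, it follows that
\begin{equation}\label{wave}
\psi_{\xi\xi}=\psi_{rr}-\frac3{4r^2}\psi.
\end{equation}
This is the classical Darboux equation for spherical means in $\R^4$, that is, a radial wave equation with time $\xi$. We shall see that \eqref{S1} is nearly a Dirichlet condition on $r=A(\xi)$. For a wave trapped in a slowly shrinking ball, the product of energy and radius is an adiabatic invariant. Here that product tends to zero at $x_+$, and our aim is to deduce that it vanishes identically.

Set
\[
\fv=\frac{3\psi^2}{4r^2},\qquad\fe=\frac12(\psi_\xi^2+\psi_r^2+\fv),\qquad\fp=\psi_\xi\psi_r,
\]
\[
\calE(\xi)=\int_0^{A}\fe\dd r,\qquad\calN(\xi)^2=\fe(\xi,A)+\frac{\calE}A.
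\]
Then $|\fp|\le\fe$, and \eqref{psig} shows that $r(g_0^2+g_1^2)\lesssim\fe\lesssim r$. In particular $\calE\lesssim A^2$. From \eqref{wave},
\begin{equation}\label{laws}
\pa_\xi\fe=\pa_r\fp,\qquad\pa_\xi(r\fp)=\pa_r\big(r(\fe-\fv)\big)-\fe.
\end{equation}

For $k\in C^1([0,\pi])$ let $\|k\|_*=\sup|k|+\sup(|k'|/\sin\theta)$. This is the Lipschitz norm of $k$ as a function of $\cos\theta$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:abel}
We have $A^{1/2}\big|\int_0^\pi g(\xi+A\cos\theta)k(\theta)\dd\theta\big|\lesssim\|k\|_*\,\calN(\xi)$.
\end{lemma}

Taking for $k$ the polynomials in $\cos\theta$, we see that
\begin{equation}\label{vanish}
\calE(\xi)=0\quad\Longrightarrow\quad g=0\ \text{ on }[\xi-A,\xi+A].
\end{equation}

\begin{lemma}[{\bf Boundary condition}]\label{lem:bc}
On $r=A(\xi)$ we have $|\psi|/A+|\psi_\xi+A'\psi_r|\lesssim\eta\,\calN$.
\end{lemma}

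\begin{proof}
By \eqref{time}, \eqref{eta} and $|A'|<1$,
\[
\vartheta_\theta-1=O(\eta),\qquad\vartheta_{\theta\theta}=O(\eta\sin\theta),\qquad A\vartheta_{\xi\theta}=O(\eta).
\]
The functions $\vartheta-\theta$ and $A\vartheta_\xi$ vanish at $\theta=0,\pi$, so both are $O(\eta\sin\theta)$. Consequently each of
\[
\sin\theta\,(\sin\vartheta-\sin\theta),\qquad\cos\vartheta-\cos\theta,\qquad\vartheta_\theta-1,\qquad A\vartheta_\xi\sin\theta
\]
has norm $\|\cdot\|_*\lesssim\eta$. Applying Lemma \ref{lem:abel} to the first one and using \eqref{S1} gives the bound on $\psi$.

The other three show that the kernel in \eqref{S2} differs by $O(\eta)$ in $\|\cdot\|_*$ from
$\cos\theta(1+A'\cos\theta)=\cos\theta+A'-A'\sin^2\theta$. Hence $A^{1/2}(g_1+A'g_0)-A'\psi/A=O(\eta\calN)$, and \eqref{psig} finishes the proof.
\end{proof}

Let $\alpha(\xi,r)$ be a polynomial in $r$. Assume that its coefficients, and a further function $B(\xi)$, are locally absolutely continuous. We use the Lyapunov function
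\[
F(\xi)=\int_0^{A(\xi)}(\alpha\fe+Br\fp)\dd r.
\]

\begin{lemma}[{\bf Energy inequality}]\label{lem:en}
There are $\eta_0,C_0>0$, independent of $\alpha$ and $B$, with the following property. On any interval where $\eta\le\eta_0$, $|\alpha(\xi,A)|\le2A$, $|B|\le1$ and
\begin{equation}\label{sign}
(1-A'^2)\big(BA-\alpha(\xi,A)A'\big)\ge C_0A\eta,
\end{equation}
we have, almost everywhere,
\[
F'\ge-\Big(C_0\eta+\sup_{0\le r\le A}\big(|\alpha_\xi-B|+|B'r-\alpha_r|\big)\Big)\calE.
\]
\end{lemma}

\begin{proof}
By \eqref{laws},
\[
F'=\int_0^A\big[(\alpha_\xi-B)\fe+(B'r-\alpha_r)\fp\big]\dd r+\Big[\alpha(\fp+A'\fe)+BA(\fe-\fv+A'\fp)\Big]_{r=A}.
\]
On $r=A$, Lemma \ref{lem:bc} gives $\fp=-A'\psi_r^2$, $\fe=\frac12(1+A'^2)\psi_r^2$ and $\fv=0$, each up to $O(\eta\calN^2)$. The boundary term therefore equals
\[
\tfrac12(1-A'^2)(BA-\alpha A')\psi_r^2+O(A\eta\calN^2).
\]
For small $\eta$, the same expansion of $\fe$ gives $\calN^2\le2(\psi_r^2+\calE/A)$. If $C_0$ is large, \eqref{sign} absorbs the part of the error containing $\psi_r^2$, and the rest is at least $-C_0\eta\calE$.
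\end{proof}

\subsection{The adiabatic invariant}
Our multiplier needs a regular substitute for $A$ and a majorant of $\eta$. The following lemma is also proved in Appendix \ref{app}.

\begin{lemma}\label{lem:mod}
Let $Z\in H^3((\xi_1,x_+);\mathbb C)$ have no zeros and tend to zero at $x_+\le\infty$. Then $R=|Z|$ satisfies $RR''\to0$ at $x_+$, and $R|R'''|+|R'R''|\in L^1(\xi_1,x_+)$.
\end{lemma}

\begin{lemma}\label{lem:R}
On some interval $(\xi_1,x_+)$ there are a constant $\lambda<1$, a function $R=|Z|$ as in Lemma \ref{lem:mod}, and a $C^1$ function $\mu\ge0$ such that
\begin{gather}
|A-R|\lesssim\eta A,\qquad|A'-R'|\lesssim\eta,\qquad|A'|,|R'|\le\lambda,\label{AR}\\
\eta\lesssim\mu,\qquad\mu\to0\text{ at }x_+,\qquad\mu/A+|\mu'|\in L^1(\xi_1,x_+).\label{mu}
\end{gather}
\end{lemma}

\begin{proof}
All statements below are made near $x_+$.

$\bullet$ \emph{Definition of $R$.} Let $\xi^0(x)=x+E_0(x)$. Its derivative $\rho_0-g$ is bounded above and away from zero, and $(\xi^0)''\in H^1$. So $Z(\xi^0(x))=z(x)$ defines an $H^3$ function as in Lemma \ref{lem:mod}. If $x_+=\infty$, then $Z'\to0$. If $x_+<\infty$, then $c(x_+)=1$ by \eqref{eta}, and the particle at $x_+$ is at rest. In that case \eqref{const} gives
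\[
|Z'(x_+)|^2=\frac{(\rho_0-1)^2+(u_0')^2}{\rho_0^2}\bigg|_{x_+}<1.
\]
In both cases $\limsup|R'|<1$.

$\bullet$ \emph{Proof of \eqref{AR}.} Take $X^0$ from \eqref{X0} with $\omega=1$, and write it as $\xi^0+|z|\cos(t-t^0)$. The difference $Y=X-X^0$ solves $Y''+Y=-\int_x^Xg$ with zero data. Since $\pa_xX$ is bounded on $[0,2\pi]\times\R$, \eqref{eta} yields
\[
|Y|+|\pa_tY|\lesssim\eta A,\qquad|\pa_xY|\lesssim\eta,\qquad0\le t\le2\pi.
\]
Hence $b=\xi^0+|z|+O(\eta A)$. At a time $t_b\in[0,2\pi]$ with $X=b$, we have $\cos(t_b-t^0)=1+O(\eta)$ and $\sin(t_b-t^0)=O(\eta)$. So $t_b=t^0+O(\eta)$ modulo $2\pi$, and
\[
b'=\pa_xX(t_b,x)=\pa_xX^0(t^0,x)+O(\eta)=(\xi^0+|z|)'+O(\eta).
\]
The same holds for $a$ and $\xi^0-|z|$. Therefore
\[
\xi=\xi^0+O(\eta A),\qquad A(\xi)=R(\xi^0)+O(\eta A),\qquad A'(\xi)=\frac{b'-a'}{b'+a'}=R'(\xi^0)+O(\eta).
\]
Between $\xi^0$ and $\xi$ we have $|R'|\le1$, $R\approx A$ and $|R''|\lesssim1/A$. So $\xi^0$ may be replaced by $\xi$ in the last two formulas. Since $\eta\to0$, this proves \eqref{AR}.

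$\bullet$ \emph{Proof of \eqref{mu}.} Let $J(\xi)$ be the union of the orbit $[\xi-A,\xi+A]$ and the orbit whose left turning point is $\xi+A$. The endpoints of $J(\xi)$ are increasing $C^1$ functions of $\xi$ which tend to $x_+$. Because $|A'|\le\lambda<1$, we have $A(y)\approx A(\xi)\approx|J(\xi)|$ for $y\in J(\xi)$. Define
\[
\mu(\xi)=\int_{J(\xi)}A(y)|c''(y)|\dd y.
\]
Each of the two orbits contains a zero of $g$ in its interior. So $c'$ vanishes somewhere in $J(\xi)$, and $\eta\le A\int_{J(\xi)}|c''|\lesssim\mu$.

Since $A\approx R\in L^2$ and $c''\in L^2$, the function $A|c''|$ is integrable. Thus $\mu\to0$. Also $\mu'\in L^1$, as $\mu$ is a difference of two bounded monotone functions. Finally, for each $y$ the set $\{\xi:y\in J(\xi)\}$ has measure $\lesssim A(y)$, and $A(\xi)\approx A(y)$ on it. Fubini's theorem gives $\int\mu/A\lesssim\int A|c''|<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rig}]
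We first show that $g=0$ near $x_+$. Choose
\[
\alpha=R+\tfrac12R''(r^2-R^2),\qquad B=R'+M\mu,
\]
with a large constant $M$. This is a variant of Morawetz's conformal multiplier \cite{M}, fitted to the moving boundary. By Lemmas \ref{lem:mod} and \ref{lem:R}, as $\xi\to x_+$ we have $\alpha=A(1+o(1))$ uniformly for $r\le A$, and $|B|\le\lambda+o(1)$. Hence
\[
F\approx A\calE\lesssim A^3\longrightarrow0.
\]
On $r=A$ we have $\alpha=A+O(\eta A)$, so $BA-\alpha A'=A(M\mu+O(\eta))$ with an error independent of $M$. We fix $M$ so that \eqref{sign} holds. Moreover,
\[
\alpha_\xi-B=\tfrac12R'''(r^2-R^2)-RR'R''-M\mu,\qquad B'r-\alpha_r=M\mu'r.
\]
Lemma \ref{lem:en} now gives, near $x_+$,
\[
F'\ge-\beta F,\qquad\beta=C\Big(R|R'''|+|R'R''|+\frac\mu A+|\mu'|\Big)\in L^1.
\]
Thus $0\le F(\xi)\le e^{\|\beta\|_{L^1}}F(\xi')$ for $\xi<\xi'<x_+$. Letting $\xi'\to x_+$ gives $F(\xi)=0$. By \eqref{vanish}, $g=0$ near $x_+$.

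Next let $\xi_*=\inf\{\xi\in I:g=0\text{ on }[\xi-A(\xi),x_+)\}$, and suppose that $\xi_*\in I$. Then $\eta(\xi_*)=\calE(\xi_*)=0$. This time take constants $\alpha=A(\xi_*)$ and $B\in(A'(\xi_*),1)$. By continuity, near $\xi_*$ we have $F\approx\calE$ and the hypotheses of Lemma \ref{lem:en} hold. So $F'\ge-CF$, and $F(\xi_*)=0$ forces $F=0$ slightly to the left of $\xi_*$. By \eqref{vanish}, this contradicts the definition of $\xi_*$. Hence $\xi_*=x_-$ and $g=0$ on $I$.
\end{proof}

\subsection{Global oscillations without decay}

\begin{proof}[Proof of Proposition \ref{prop:per}]
Regard $\xi$ and $A>0$ as independent variables. By \eqref{time}, the orbit with turning points $\xi\pm A$ has half-period $T=\pi+\epsilon\,\mathcal T_\epsilon(\xi,A)$. Here $\mathcal T$ is smooth in $(\epsilon,\xi,A)$, and it is even and $2\pi$-periodic in $\xi$. The velocity $V=-A\sin t+O(\epsilon)$ solves $V''+V=-\epsilon V\cos X$. Multiplying by $\sin t$ and integrating over $[0,T]$, we find
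\[
\mathcal T_0(\xi,A)=-\int_0^\pi\cos(\xi+A\cos t)\sin^2t\dd t=-\pi\cos\xi\,\frac{J_1(A)}A.
\]
This function vanishes on the line $A=j$. There $\pa_A\mathcal T_0\ne0$, except at the nondegenerate saddles $\xi=\pm\pi/2$ modulo $2\pi$.

For small $\epsilon$ the saddles persist, and by evenness they have a common critical value $v_\epsilon=O(\epsilon)$. Apply the Morse lemma with parameters near the saddles and the implicit function theorem elsewhere. The pieces agree on overlaps by local uniqueness. So $\{\mathcal T_\epsilon=v_\epsilon\}$ contains a smooth $2\pi$-periodic graph $A(\xi)$ with $\|A-j\|_{C^1}=O(\epsilon)$.

At $x=\xi+A(\xi)$ prescribe
\[
u_0(x)=0,\qquad E_0(x)=-\frac1{2A}\int_{\xi-A}^{\xi+A}(y-\xi+A)c(y)\dd y,\qquad\rho_0=c+E_0'.
\]
Then $E_0=-j+O(\epsilon)$ in $C^1$, and the solution of \eqref{osc} has turning points $\xi\pm A$. All paths therefore have the same period. Over one period, and hence for all time, $\pa_xX=1+O(\epsilon)$. The formula $(\rho,u,E)(t,X)=(\rho_0/\pa_xX,\pa_tX,\pa_t^2X)$ defines the required solution.
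\end{proof}

\section{Weak damping and the asymptotic threshold}\label{sec:weak}

We use first-order averaging up to a time of order $1/\nu$, and a direct estimate afterwards.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Fix $x$ and write $\Theta=\Theta_\nu(x)$. All constants are uniform in $x$, $\nu$ and the data. Define $x_*$ by $\int_x^{x_*}c=E_0(x)$, and put
\[
\omega^2=c(x_*),\qquad\kappa=c'(x_*),\qquad X=x_*+\nu Y,\qquad\sigma=\omega^2s-1.
\]
The energy $\frac12(X')^2+\int_{x_*}^X(X-y)c(y)\dd y$ is nonincreasing. Hence
\begin{equation}\label{Y}
(|Y|+|Y'|)(t)\le C(c_\pm)\,(|Y|+|Y'|)(t'),\qquad t\ge t'\ge0.
\end{equation}
In particular $Y$ and $Y'$ are bounded in terms of $K$. We have
\begin{align}
Y''+\nu Y'+\omega^2Y&=-\tfrac12\nu\kappa Y^2+O(\nu^2),\notag\\
\sigma''+\nu\sigma'+\omega^2\sigma&=-(c(X)-\omega^2)(1+\sigma)=-\big(\nu\kappa Y+O(\nu^2)\big)(1+\sigma).\label{sigma}
\end{align}
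Set $p=(\omega Y-iY')e^{-i\omega t}$ and $q=(\sigma-i\sigma'/\omega)e^{-i\omega t}$, so that $\omega Y=\re(pe^{i\omega t})$ and $\sigma=\re(qe^{i\omega t})$. Then
\[
p'=-\frac\nu2p+\nu\Pi_1+O(\nu^2),\qquad
q'=-\frac\nu2q+\frac{i\nu\kappa}{2\omega^2}p+\nu\Pi_2+O\big(\nu^2(1+|q|)\big).
\]
Each $\Pi_l$ is a finite sum of terms $e^{in\omega t}$, $n\ne0$, multiplied by polynomials in $p,\bar p,q,\bar q$. These polynomials do not involve $q,\bar q$ for $l=1$, and are affine in $q,\bar q$ for $l=2$. Since $x_*-x=E_0/c+O(\nu^2)$,
\[
q(0)=\zeta_0+O(\nu(1+\Theta)),\qquad\frac{i\nu\kappa}{2\omega^2}p(0)=\zeta_1+O(\nu^2).
\]

Fix $L>0$. On $[0,(L+1)/\nu]$, Gr\"onwall's lemma gives $q=O(1+\Theta)$, and so $p'=O(\nu)$ and $q'=O(\nu(1+\Theta))$. Integrating the oscillatory terms by parts in Duhamel's formula, we obtain on this interval
\begin{equation}\label{avg}
p=e^{-\nu t/2}p(0)+O(\nu),\qquad q=e^{-\nu t/2}(\zeta_0+t\zeta_1)+O(\nu(1+\Theta)),
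\end{equation}
with constants depending on $c$, $K$ and $L$. Note that $|\zeta_0|\le\Theta$ and $|\zeta_1|\le CK\nu$. Using \eqref{Y} and \eqref{avg}, we can therefore choose $L=L(c,K)$ such that, for small $\nu$,
\begin{equation}\label{late}
e^{-\nu t/2}|\zeta_0+t\zeta_1|\le\frac{1+\Theta}8,\qquad|c(X)-\omega^2|\le\frac{\omega\nu}{16}\qquad\text{for }t\ge L/\nu.
\end{equation}

$\bullet$ Let $\Theta\ge1+\delta$. By \eqref{late}, the supremum defining $\Theta$ is attained before time $L/\nu$. During the following time $2\pi/\omega$, $q$ changes by $O(\nu(1+\Theta))$. So $\sigma$ takes a value $-\Theta+O(\nu(1+\Theta))<-1$, and $s$ becomes negative.

$\bullet$ Let $\Theta\le1-\delta$. For small $\nu$, \eqref{avg} gives $|\sigma|<1$ on $[0,L/\nu]$ and $|q(L/\nu)|\le1/3$. Restart \eqref{sigma} at time $L/\nu$. The free solution is bounded by $1/3$, because its energy decreases. The Duhamel kernel has $L^1$ norm at most $4/(\omega\nu)$. As long as $|\sigma|\le1$, \eqref{late} yields
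\[
|\sigma|\le\frac13+2\cdot\frac{\omega\nu}{16}\cdot\frac4{\omega\nu}=\frac56.
\]
Hence $|\sigma|<1$, and so $s>0$, for all time.

Both assertions now follow from Lemma \ref{lem:red}.
\end{proof}

\appendix
\section{Two estimates in the proof of Theorem \ref{thm:und}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:abel}]
By translation and scaling, assume $\xi=0$, $A=1$ and $\|k\|_*=1$. View $k$ as a function of $\tau=\cos\theta$. Its affine interpolant at $\tau=\pm1$ contributes a bounded combination of $g_0(0,1)$ and $g_1(0,1)$, which is $O(\calN)$. So we may assume $k(\pm1)=0$.

The integral is then $\int_{-1}^1g\varphi\dd\tau$, where $\varphi=k/\sqrt{1-\tau^2}$ satisfies $\varphi(\pm1)=0$ and $|\varphi'|\lesssim(1-\tau^2)^{-1/2}$. Write $\varphi=\varphi_0+\tau\varphi_1$ with $\varphi_0,\varphi_1$ even. Then $\varphi_j(1)=0$ and $|\varphi_j'(\sigma)|\lesssim\sigma^{-j}(1-\sigma^2)^{-1/2}$ on $(0,1)$. Following Abel's inversion formula, put
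\[
h_j(r)=-\frac{2r^j}\pi\int_r^1\frac{\varphi_j'(\sigma)\dd\sigma}{\sqrt{\sigma^2-r^2}},\qquad\text{so that}\qquad
|h_j(r)|\lesssim\int_r^1\frac{\mathrm d\sigma}{\sqrt{(1-\sigma^2)(\sigma^2-r^2)}}\lesssim\log\frac2r.
\]
Since $\int_{|\tau|}^\sigma r\,[(\sigma^2-r^2)(r^2-\tau^2)]^{-1/2}\dd r=\pi/2$, we have, for $\tau\ne0$,
\[
\tau^j\varphi_j(\tau)=\int_{|\tau|}^1\frac{(\tau/r)^j\,h_j(r)\,r}{\sqrt{r^2-\tau^2}}\dd r.
\]
Fubini's theorem gives $\int_{-1}^1g\varphi\dd\tau=\sum_j\int_0^1h_j(r)g_j(0,r)\,r\dd r$. By the Cauchy--Schwarz inequality this is $O(\calE^{1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mod}]
The functions $Z'$ and $Z''$ are bounded. Let $\ell=\im(\bar ZZ')$ and $D=\ell^2/R^3\ge0$. Then
\[
R''=\frac{\re(\bar ZZ'')}R+D,\qquad|R'|\le|Z'|,\qquad|\ell|\le R|Z'|,\qquad|\ell'|\le R|Z''|.
\]
It follows that
\[
0\le|R'|D\le|R'|R''+|Z'||Z''|=\tfrac12(R'|R'|)'+|Z'||Z''|.
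\]
As $R'$ is bounded, $|R'|D\in L^1$, and hence $R'R''\in L^1$. Differentiating the formula for $R''$ gives
\[
R|R'''|\le|Z||Z'''|+4|Z'||Z''|+3|R'|D\in L^1.
\]
Finally, $RR''=\re(\bar ZZ'')+(\ell/R)^2$, and the first term tends to zero. If $Z'\to0$, so does $\ell/R$. Otherwise $x_+<\infty$ and $Z'(x_+)\ne0$. Then $Z/|Z|\to-Z'(x_+)/|Z'(x_+)|$, and again $\ell/R\to0$.
\end{proof}

\end{document}
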